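\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\s}{{\bf s}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
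\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Hodge Numbers of Overdetermined Systems of Equations\\ on Spherical and Other Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_1,\ldots,E_k$ be invariant linear series on a spherical homogeneous space $G/H$, and let $Z_\s$ be the zero set of a system which is generic among the systems having a root. Monin reduced $Z_\s$ to complete intersections in a smaller spherical space when a certain stabilizer is reductive, and obtained the numbers $h^{p,0}(Z_\s)$ under a further injectivity assumption. We remove both assumptions and express every $h^{p,0}(Z_\s)$ as a weighted count of lattice points in projections of moment polytopes. We then determine all mixed Hodge numbers of every cohomology group of $Z_\s$, in terms of torus fixed points and of explicit linear maps between cohomology groups of smooth projective spherical varieties. The results include the case of generic complete intersections.
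\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cE=(E_1,\ldots,E_k)$ be a collection of base-point free linear series on an irreducible complex variety $X$. To $\s=(s_1,\ldots,s_k)\in\prod E_i$ corresponds the set $Z_\s\subset X$ of solutions of
\[
s_1=\ldots=s_k=0 .
\]
The collection is \emph{overdetermined} if $Z_\s$ is empty for generic $\s$. In any case, the closure $R_\cE$ of the set of solvable systems is irreducible, and one can ask for the discrete invariants of the \emph{generic non-empty zero set}, that is, of $Z_\s$ for generic $\s\in R_\cE$.

Monin \cite{Mon19} showed that the equations of a distinguished subcollection $J$ cut out one fiber of its Kodaira map $\Phi_J$, and that the other equations are generic on this fiber. For invariant series on a spherical homogeneous space $G/H$ the fiber is $\Gamma_J/H$, where $\Gamma_J$ is a subgroup of $G$. His main result in this setting \cite[Theorem 4.2]{Mon19} assumes that $\Gamma_J$ is reductive, and presents $Z_\s$ as a disjoint union of generic complete intersections in a spherical space. From this he derives the arithmetic genus of $Z_\s$ and, if the remaining series are injective, the numbers $h^{p,0}$ \cite[Corollary 4.1]{Mon19}. Reductivity is a strong condition. It fails, for instance, whenever the image of $\Phi_J$ is a flag variety of positive dimension.

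\smallskip\noindent
{\bf Newton polyhedra theory and its spherical analogue.}
For generic complete intersections in a torus, the arithmetic genus was found by Khovanskii \cite{Kh78} and the Hodge--Deligne numbers by Danilov and Khovanskii \cite{DK86}. The number of irreducible components was found in \cite{Kh16}; see \cite{Zhi24} for arbitrary characteristic.

Less has been available on spherical spaces. Brion \cite{Bri89} counted the points of a zero-dimensional intersection, and Kiritchenko \cite{Kir06} computed Euler characteristics in reductive groups. Kaveh and Khovanskii \cite{KK16} computed the arithmetic genus. They estimated the numbers $h^{p,0}$, and determined them under conditions on the dimensions of the polytopes. The problem of extending the Hodge theory of toric complete intersections to homogeneous spaces is raised in \cite{Bri09}. That paper treats ample hypersurfaces, and determines the Hodge numbers when in addition the open orbit is affine.

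\smallskip\noindent
{\bf Structure of the paper, results and related work.}
The following statement collects Theorems~\ref{structure}, \ref{lattice} and \ref{main}. The notation is explained where these are stated.

\begin{Main}
Let $\cE$ be any collection of nonzero invariant linear series on any spherical homogeneous space, and let $\s\in R_\cE$ be generic.
\begin{enumerate}
\item[(i)] $Z_\s$ is a disjoint union of $\ind(J)$ generic complete intersections in a smooth spherical variety of a reductive group $M\subset\Gamma_J$. Its weight lattice and moment polytopes are projections of those of $G/H$.
\item[(ii)] For every $p$,
\[
h^{p,0}(Z_\s)=\ind(J)\sum_{A:\ \delta(A)=p}(-1)^{p+|A|+\dim\Delta_A}\sum_{\lambda\in\Delta_A^\circ\cap\Lambda_A}w_M(-\lambda),
\]
where $A$ runs over subcollections disjoint from $J$, and $w_M$ is the Weyl dimension polynomial.
\item[(iii)] Every mixed Hodge number $h^{p,q}(H^j_c(Z_\s))$ is given by the finite formula \eqref{mainformula}. Its ingredients are computed from torus fixed points and from explicit maps between cohomology groups of smooth projective spherical varieties.
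\end{enumerate}
\end{Main}

Part (iii) is not a count of lattice points: it involves ranks of matrices and a recursion over orbits. Some data beyond the polytopes are unavoidable, because moment polytopes and weight lattices do not determine even the Euler characteristic (Subsection~\ref{ex2}). To our knowledge, (ii) and (iii) are new also for collections which are not overdetermined.

In Section~\ref{forms} we describe holomorphic forms on $Z_\s$ for a large class of varieties, which includes all homogeneous spaces of connected linear algebraic groups. We use the Koszul complex, as in \cite{Kh78,Kh16,KK16}. The new step is a filtration of this complex for which all connecting maps vanish.

Section~\ref{spherical} proves (i) and (ii). Sphericity of the fibers is a short consequence of the local structure theorem of \cite{BLV86}, and can also be extracted from \cite[Theorem 3.2.1]{Bri07}. What we add in (i) is the explicit description of the lattice and the polytopes.

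Section~\ref{mixed} proves (iii). The Cayley trick, and the recovery of a pure Hodge structure from its $\chi_y$-characteristic, are taken from \cite{DK86}. Intersection cohomology was applied to toric complete intersections in \cite{BB96}, and semiample toric hypersurfaces were studied in \cite{Mav00}. The description of multiplicities in the decomposition theorem by intersection forms is due to de Cataldo and Migliorini \cite{dCM05}. Section~\ref{examples} contains two examples.

\section{Holomorphic forms on the generic non-empty zero set}\label{forms}

In this section $X$ is an arbitrary irreducible variety. As in \cite{KK16}, $h^{p,0}(Z)$ is the dimension of the space of holomorphic $p$-forms on a smooth projective model of $Z$, summed over the components. Thus $h^{0,0}(Z)$ is the number of irreducible components.

\subsection{Background}

For $A\subset\{1,\ldots,k\}$ let
\[
\Phi_A=(\Phi_i)_{i\in A}\colon X\to\p_A=\prod_{i\in A}\p(E_i^*)
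\]
be the product of the Kodaira maps. Up to a Segre embedding it is the Kodaira map of the product series $E_A$. Let $Y_A$ be the closure of its image and $\tau_A=\dim Y_A$. The \emph{defect} of $A$ is $\Def(A)=\tau_A-|A|$.

The number $\tau_A$ is the dimension of a sum of subspaces, indexed by $A$, of a generic cotangent space of $X$. Hence the defect is submodular:
\[
\Def(A\cup A')+\Def(A\cap A')\le\Def(A)+\Def(A').
\]
So there is a smallest set $J$ of minimal defect, the \emph{essential subcollection}. It is empty exactly when $\cE$ is not overdetermined \cite{KK16}. Throughout, $I$ is the complement of $J$.

\begin{Theorem}[{\cite[Theorems 2.5 and 3.1]{Mon19}}]\label{monin}
For generic $\s\in R_\cE$, the equations with $i\in J$ define a single fiber $\Phi_J^{-1}(y)$, and $(y,(s_i)_{i\in I})$ is a generic point of $Y_J\times\prod_{i\in I}E_i$.
\end{Theorem}

\subsection{Closed subcollections}

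\begin{Definition}
For $A\subset I$ put
\[
e(A)=\Def(A\cup J)-\Def(J)\ge0,\qquad \delta(A)=\min_{A\subset A'\subset I}e(A').
\]
We call $A$ \emph{closed} if $e(A')>e(A)$ whenever $A\subsetneq A'\subset I$.
\end{Definition}

The following property of submodular functions is standard.

\begin{Lemma}\label{closure}
Among the sets $A'\supset A$ with $e(A')=\delta(A)$ there is a largest one, $\ov A$. It is the smallest closed set containing $A$. If $A\subset A'$, then $\ov A\subset\ov{A'}$, and either $\ov A=\ov{A'}$ or $\delta(A)<\delta(A')$.
\end{Lemma}

\begin{proof}
By submodularity, the sets which attain the minimum $\delta(A)$ are stable under union. So $\ov A$ exists, and it is closed by maximality. If $A'\supset A$ is closed, then
\[
e(\ov A\cup A')\le e(A')+e(\ov A)-e(\ov A\cap A')\le e(A'),
\]
so $\ov A\subset A'$. The last assertion follows, since $\delta(A)=e(\ov A)$ and $\ov A$ is closed.
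\end{proof}

\subsection{The numbers $h^{p,0}$}

Choose a smooth projective model $\ov X$ of $X$ on which all $\Phi_i$ are morphisms. Put $L_i=\Phi_i^*\cO(1)$ and $L_A=\bigotimes_{i\in A}L_i$. Let $\ov F\subset\ov X$ be the fiber of $\Phi_J$ over the point $y$ of Theorem~\ref{monin}. For $A\subset I$, let $Z_A\subset\ov F$ be defined by the equations $s_i=0$, $i\in A$. These varieties are smooth and projective by Bertini's theorem.

\begin{Theorem}\label{hp0}
Let $\s\in R_\cE$ be generic.
\begin{enumerate}
\item[(i)] $Z_\s$ has as many irreducible components as $Z_{\ov\varnothing}$.
\item[(ii)] Suppose that for each closed $A$ the generic fiber of $\Phi_{A\cup J}$ has $h^{p,0}=0$ for all $p>0$. Then restriction of forms is an isomorphism
\[
\bigoplus_{A\ \mathrm{closed},\ e(A)=p}H^0(Z_A,\Omega^p)\longrightarrow H^0(Z_I,\Omega^p),
\]
and
\begin{equation}\label{general}
h^{p,0}(Z_\s)=\sum_{A\subset I,\ \delta(A)=p}(-1)^{p+|A|}\,\chi(\ov F,L_A^{-1}).
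\end{equation}
\end{enumerate}
The hypothesis of (ii) holds for all invariant series on homogeneous spaces of connected linear algebraic groups.
\end{Theorem}

\begin{proof}
Fix a proper closed subset of $X$ or of $\ov X$. Passing to the fiber over a generic $y$ lowers its dimension by at least $\tau_J$, and each generic equation lowers it by at least one more. So this subset contains no component of the zero sets under consideration. It follows that:
\begin{itemize}
\item $Z_I$ is a smooth projective model of $Z_\s$;
\item $\Phi_{A\cup J}$ maps each component of $\ov F$ onto a variety of dimension $\tau_{A\cup J}-\tau_J=e(A)+|A|$;
\item $\Phi_{A\cup J}$ maps each component of $Z_A$ onto a variety of dimension $e(A)$, and the general fibers of this map are unions of components of generic fibers of $\Phi_{A\cup J}$.
\end{itemize}

Let $f\colon N\to\p^n$ be a morphism from a smooth connected projective variety. By \cite[Theorem 2.1]{Kol86}, $R^jf_*\omega_N$ vanishes for $j>\dim N-\dim f(N)$, and $R^jf_*\omega_N\otimes\cO(1)$ has no higher cohomology. By Serre duality, $H^q(N,f^*\cO(-1))=0$ for $q<\dim f(N)$. Therefore
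\begin{equation}\label{lower}
\HH^q\big(\ov F,L_A^{-1}[\,|A|\,]\big)=0\qquad\text{for }q<e(A).
\end{equation}

Let $\cK$ be the Koszul complex of $(s_i)_{i\in I}$ on $\ov F$. Its terms are the $L_A^{-1}[\,|A|\,]$ with $A\subset I$, and its differential removes one element from $A$. The terms indexed by subsets of $A$ form a subcomplex $\cK_A$, which resolves $\cO_{Z_A}$.

Every term of $\cK/\cK_{\ov\varnothing}$ has $e(A)\ge1$. By \eqref{lower}, this quotient has no hypercohomology in degrees $\le0$. Hence $H^0(\cO_{Z_{\ov\varnothing}})\cong H^0(\cO_{Z_I})$, which is (i).

By Lemma~\ref{closure}, the terms with $\delta(A)\le p$ form a subcomplex $\cK^{(p)}$, and
\[
\cK^{(p)}/\cK^{(p-1)}=\bigoplus_{A\ \mathrm{closed},\ e(A)=p}\cQ_A ,
\]
where $\cQ_A$ consists of the terms $A'$ with $\ov{A'}=A$. We claim that $\cQ_A$ has hypercohomology only in degree $e(A)$, and that in this degree it equals $H^{e(A)}(\cO_{Z_A})$.

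Vanishing in lower degrees follows from \eqref{lower}, because $\ov{A'}=A$ implies $e(A')\ge e(A)$.

Next let $q>e(A)$, and let $F'$ be a component of a general fiber of $\Phi_{A\cup J}$ on $Z_A$. The bundle $\Omega^q_{Z_A}|_{F'}$ has a filtration whose quotients are sums of copies of $\Omega^j_{F'}$ with $j\ge q-e(A)>0$. By hypothesis these have no sections. So $H^0(Z_A,\Omega^q)=0$, and by Hodge symmetry $\HH^q(\cK_A)=H^q(\cO_{Z_A})=0$.

The kernel of $\cK_A\to\cQ_A$ is filtered by the complexes $\cQ_{A'}$ with $A'\subsetneq A$ closed, and for these $e(A')<e(A)$. By induction on $A$, the kernel has no hypercohomology in degrees $\ge e(A)$. Thus $\HH^q(\cK_A)\cong\HH^q(\cQ_A)$ for all $q\ge e(A)$, and the claim follows.

By the claim, $\cK^{(p-1)}$ has hypercohomology only in degrees $\le p-1$, and $\cK/\cK^{(p)}$ only in degrees $\ge p+1$. So both arrows in
\[
H^p(\cO_{Z_I})\longleftarrow\HH^p(\cK^{(p)})\longrightarrow\bigoplus_{A\ \mathrm{closed},\ e(A)=p}\HH^p(\cQ_A)
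\]
are isomorphisms. Consequently $\bigoplus H^p(\cO_{Z_A})\to H^p(\cO_{Z_I})$ is an isomorphism, and complex conjugation gives the statement about forms. Moreover $h^{p,0}(Z_\s)=(-1)^p\chi(\cK^{(p)}/\cK^{(p-1)})$, which is \eqref{general}.

Finally, in the homogeneous case the components of all fibers are orbits of connected linear groups. They are unirational, so their smooth projective models have no holomorphic forms of positive degree.
\end{proof}

\section{Equivariant linear series on spherical homogeneous spaces}\label{spherical}

From now on $G$ is a connected reductive group and $X=G/H$ is spherical, with base point $x_0$. The $E_i$ are nonzero finite dimensional invariant spaces of sections of $G$-linearized line bundles. Let $\Gamma_J$ be the stabilizer of $y_0=\Phi_J(x_0)$. Let $\ind(J)$ be the number of components of the fiber $\Gamma_J/H$, and let $C$ be the component through $x_0$. We assume nothing about $\Gamma_J$.

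\subsection{Background}

Fix a Borel subgroup $B$ with $BH$ open in $G$. The weight lattice $\Lambda(N)$ of a spherical variety $N$ consists of the weights of rational $B$-eigenfunctions. We use the following known facts; \cite{Tim11} is a general reference.

\begin{enumerate}
\item[(S1)] If $BK$ is open in $G$ for a closed subgroup $K$, and $P$ is the stabilizer of the open $B$-orbit in $G/K$, then $P$ has a Levi subgroup $P_0$ with $[P_0,P_0]\subset P\cap K\subset P_0$ (see \cite{BLV86} and \cite[Theorem 4.7]{Tim11}).
\item[(S2)] A Borel subgroup has finitely many orbits in any spherical variety.
\item[(S3)] Let $L$ be a globally generated linearized line bundle on a projective spherical variety $N$, and let $\alpha$ be the weight of a $B$-eigensection. There is a rational polytope $\Delta(N,L)$, the \emph{moment polytope}, such that for $n>0$ the module $H^0(N,L^n)$ is multiplicity free with set of highest weights $n\Delta(N,L)\cap(n\alpha+\Lambda(N))$. The higher cohomology of $L^n$ vanishes \cite{Bri89,Bri90}.
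\item[(S4)] Every equivariant completion of $G/H$ is dominated by a smooth projective toroidal one. Its boundary is a simple normal crossing divisor $D_1\cup\ldots\cup D_r$, and its orbit closures are the non-empty intersections of the $D_b$. Equivariant automorphisms of $G/H$ extend to it.
\end{enumerate}

We take $\ov X$ as in (S4), with all $\Phi_i$ regular on it. The moment polytope $\Delta(E)$ of an invariant series $E$ is that of the pull-back of $\cO(1)$ under its Kodaira map. The preimage of $Gy_0$ in $\ov X$ is $G\times^{\Gamma_J}\ov F$, where $\ov F$ is the fiber over $y_0$. Hence the closure $\ov C$ of $C$ is a connected component of the smooth variety $\ov F$.

\subsection{Fibers of the Kodaira map}

Let $K$ be any closed subgroup containing $H$. Take $P$ and $P_0$ as in (S1), and a maximal torus $T\subset B\cap P_0$. Then $M=(P\cap K)^0$ is reductive, has the same roots as $P_0$, and has maximal torus $T_M=(T\cap K)^0$.

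\begin{Proposition}\label{fiber}
The components of $K/H$ are spherical $M$-varieties, and their number is
\[
\big[\Lambda(G/H)\cap\Q\Lambda(G/K):\Lambda(G/K)\big].
\]
The weight lattice of the component through $x_0$ is the restriction of $\Lambda(G/H)$ to $T_M$.
\end{Proposition}

\begin{proof}
By (S1), $B\cap K=(T\cap K)U_M$, where $U_M$ is a maximal unipotent subgroup of $M$. Its identity component $B_M=T_MU_M$ is a Borel subgroup of $M$.

The preimage in $G/H$ of the open $B$-orbit of $G/K$ is $B\times^{B\cap K}(K/H)$, and $Bx_0$ is dense in it. So $(B\cap K)x_0$ is open and dense in $K/H$. Its components are $B_M$-orbits, which proves sphericity.

Let $T_H\subset T\cap K$ be the image of $B\cap H$ under $B\to T$. Then $\Lambda(G/H)$ and $\Lambda(G/K)$ consist of the characters trivial on $T_H$ and on $T\cap K$ respectively. The components of $(B\cap K)x_0$ correspond to the elements of $(T\cap K)/T_MT_H$. The character group of this finite group is $(\Lambda(G/H)\cap\Q\Lambda(G/K))/\Lambda(G/K)$.

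The weight lattice of $B_Mx_0$ consists of the characters of $T_M$ trivial on $T_M\cap T_H$. These are exactly the restrictions of the characters of $T$ trivial on $T_H$.
\end{proof}

Now take $K=\Gamma_J$, and put $\Lambda=\Lambda(G/H)$ and $\Lambda_J=\Lambda(G/\Gamma_J)$. Let $\pi_J$ denote restriction of characters from $T$ to $T_M$. On real weights it is the quotient map by $\R\Lambda_J$.

\begin{Theorem}\label{structure}
For generic $\s\in R_\cE$, the set $Z_\s$ is a disjoint union of $\ind(J)=[\Lambda\cap\Q\Lambda_J:\Lambda_J]$ varieties. Each of them is isomorphic to a generic zero set of $(E_i)_{i\in I}$ on $C$. The variety $C$ is a smooth spherical $M$-variety with weight lattice $\pi_J(\Lambda)$. For $A\subset I$ and all large $m$,
\[
\Delta(\ov C,L_A\otimes L_J^m)=\pi_J\big(\Delta(E_AE_J^m)\big).
\]
\end{Theorem}

\begin{proof}
The group $G$ preserves the series and permutes transitively the components of all fibers of $\Phi_J\colon X\to G/\Gamma_J$. So everything except the last formula follows from Theorem~\ref{monin} and Proposition~\ref{fiber}.

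A $B$-eigensection does not vanish at $x_0$. It therefore restricts to a nonzero $B_M$-eigensection on $\ov C$, which gives the inclusion $\supset$.

Conversely, let $u$ be a $B_M$-eigensection of $L_A^n$ on $\ov C$, and let $u_0$ be a $B$-eigensection of $L_A$ on $\ov X$. The weight of $u/u_0^n$ lies in $\pi_J(\Lambda)$. Hence $u$ is the restriction of a rational $B$-eigensection $\tilde u$ of $L_A^n$. The action map $B\times\ov C\to\Phi_J^{-1}(By_0)$ is smooth, and it is surjective because $B\cap\Gamma_J$ is transitive on the components of $\ov F$. The pull-back of $\tilde u$ under this map is the product of $u$ and a character. So $\tilde u$ is regular on $\Phi_J^{-1}(By_0)$.

The homogeneous ideal of $Y_J\setminus By_0$ in the coordinate ring of $Y_J$ is nonzero and $B$-stable. It thus contains a $B$-eigenvector of positive degree. Multiply $\tilde u$ by a high power of this eigenvector, and then by a power of a $B$-eigenvector in $E_J$. For every large $m$ we obtain a regular $B$-eigensection of $(L_A\otimes L_J^m)^n$. Its restriction to $\ov C$ is $u$ times a trivializing section of $L_J^{mn}|_{\ov C}$.

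Since $L_J|_{\ov C}$ is a trivial bundle twisted by a character, $\Delta(\ov C,L_A\otimes L_J^m)$ is a translate of $\Delta(\ov C,L_A)$. Applying the construction to the finitely many vertices of the latter polytope gives the inclusion $\subset$.
\end{proof}

\subsection{A formula in terms of moment polytopes}

Fix a large $m$. For $A\subset I$, let $\alpha_A$ be a highest weight of $E_AE_J^m$, and put
\[
\Delta_A=\pi_J\big(\Delta(E_AE_J^m)\big),\qquad \Lambda_A=\pi_J(\alpha_A+\Lambda),\qquad
w_M(\lambda)=\prod_\beta\frac{\langle\lambda+\rho,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}.
\]
Here $\beta$ runs over the positive roots of $M$, and $\rho$ is their half-sum. We write $\Delta_A^\circ$ for the relative interior of $\Delta_A$.

\begin{Theorem}\label{lattice}
For generic $\s\in R_\cE$ and every $p\ge0$,
\[
h^{p,0}(Z_\s)=\ind(J)\sum_{A\subset I,\ \delta(A)=p}(-1)^{p+|A|+\dim\Delta_A}\sum_{\lambda\in\Delta_A^\circ\cap\Lambda_A}w_M(-\lambda).
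\]
\end{Theorem}

\begin{proof}
Put $L=L_A\otimes L_J^m$. By Theorem~\ref{structure} and (S3), for $n>0$,
\[
\chi(\ov C,L^n)=\sum_{\lambda\in n\Delta_A\cap\pi_J(n\alpha_A+\Lambda)}w_M(\lambda).
\]
The left side is a polynomial in $n$. Ehrhart--Macdonald reciprocity holds with polynomial weights, as one sees by differentiating the reciprocity law for rational cones \cite{Sta74}. So the value at $n=-1$ is
\[
(-1)^{\dim\Delta_A}\sum_{\lambda\in\Delta_A^\circ\cap\Lambda_A}w_M(-\lambda).
\]
Since $\chi(\ov F,L_A^{-1})=\ind(J)\,\chi(\ov C,L^{-1})$, the theorem follows from \eqref{general}.
\end{proof}

For $p=0$ the formula counts the irreducible components, and in particular the roots when $Z_\s$ is finite. In a torus, $w_M=1$ and $\Delta_A$ is a translate of the projected Minkowski sum of the Newton polytopes indexed by $A$.

\section{Mixed Hodge numbers}\label{mixed}

We first decompose the cohomology of a zero set in a complete variety, in a way compatible with restriction to boundary strata. Then we compute the two kinds of factors which occur, and pass to the open orbit. Cohomology has rational coefficients and direct images are derived. We use the decomposition theorem and the hard Lefschetz theorem for pure Hodge modules \cite{BBD82,Sai90}.

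\subsection{Zero sets in complete varieties}

Let $\Gamma=\Gamma_J^0$. An \emph{admissible variety} is a smooth projective $\Gamma$-variety $N$, possibly disconnected, on which a Borel subgroup of $\Gamma$ has finitely many orbits, together with an equivariant morphism $(\Phi_i)\colon N\to\p_I$. Morphisms of admissible varieties are equivariant morphisms over $\p_I$. Let $Z(N)\subset N$ be the zero set of $(s_i)_{i\in I}$, and put $\eta_A=\prod_{i\in A}c_1(L_i)$.

Consider a pair $(A,O)$, where $A\subset I$ and $O\subset\p_A$ is a $\Gamma$-orbit with a base point $y$. Put $\Pi_O=\Gamma_y/\Gamma_y^0$. Let
\[
\nu\colon\widetilde O=\Gamma/\Gamma_y^0\to O
\]
be the covering with group $\Pi_O$. We attach two objects to such a pair.

\smallskip\noindent
\emph{The spaces $W_{A,O}(N)$.} Let $\Sigma\subset\p_A$ be a small normal slice to $O$ at $y$. Let $N_y$ and $N_\Sigma$ be the preimages of $y$ and $\Sigma$ under $\Phi_A$. By equivariance, $N_\Sigma$ is a manifold. Define $W_O(N)$ as the image of
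\begin{equation}\label{costalk}
H^*(N_\Sigma,N_\Sigma\setminus N_y)\longrightarrow H^*(N_y).
\end{equation}
This map is the stalk at $y$ of $i^!\Phi_{A*}\Q\to i^*\Phi_{A*}\Q$, where $i$ is the inclusion of $O$. So $W_O(N)$ is a graded $\Pi_O$-module, contravariant in $N$.

In degree $j$, the source of \eqref{costalk} is a Tate twist of a homology group of $N_y$ and has weights $\ge j$, while the target has weights $\le j$. So the image is pure of weight $j$. Moreover $N_y$ is a finite union of orbits of a connected solvable group, and each of these is of the form $\C^c\times(\C^*)^{c'}$. Hence only Hodge types $(a,a)$ occur, and $W_O(N)$ lives in even degrees. Put
\[
W_{A,O}(N)=W_O(N)\big/\big(W_O(N)\cap\ker\eta_{I\setminus A}\big),
\]
where $\eta_{I\setminus A}$ acts on $H^*(N_y)$ by multiplication. Let $W^a_{A,O}(N)$ be its part of degree $2a$, which has type $(a,a)$.

\smallskip\noindent
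\emph{The spaces $V_{A,O}$.} For $A=\varnothing$ the orbit is a point, and we put $V_{A,O}=\Q$. Otherwise consider $\wh\p=\p(\bigoplus_{i\in I}E_i^*)$ and the hyperplane $\cH\subset\wh\p$ defined by $(s_i)_{i\in I}$. For a constructible complex $\cK$ on $\wh\p$ put
\[
\Var^j(\cK)=\coker\big(\HH^j(\wh\p,\cK)\to\HH^j(\cH,\cK|_\cH)\big).
\]
Let $\wh O\subset\wh\p$ consist of the points $[v]$ such that $v_i\ne0$ exactly for $i\in A$, and $([v_i])_{i\in A}\in O$. It is a torus bundle over $O$, of dimension $\dim O+|A|-1$. Let $\cM_{A,O}$ be the intersection cohomology Hodge module on the closure of $\wh O$, with coefficients in the pull-back of $\nu_*\Q$. Define
\[
V_{A,O}=\Var^{-1}(\cM_{A,O})(|A|-1).
\]
For generic $\cH$ this is a pure Hodge structure of weight $\dim O-|A|$, with an action of $\Pi_O$. It depends only on the equations indexed by $A$.

\begin{Lemma}\label{var}
If $\cM$ is a pure Hodge module on $\wh\p$ and $\cH$ is generic, then $\Var^j(\cM)=0$ for $j\ne-1$.
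\end{Lemma}

\begin{proof}
The complement of $\cH$ is affine, so $\HH^j_c(\wh\p\setminus\cH,\cM)=0$ for $j<0$ by Artin's theorem. This settles the case $j\le-2$. The restriction $\cM|_\cH[-1]$ is a pure Hodge module. For $j\ge0$, hard Lefschetz gives
\[
\HH^j(\cH,\cM|_\cH)=c_1(\cO(1))^{j+1}\cdot\HH^{-j-2}(\cH,\cM|_\cH),
\]
and by the first case all these classes come from $\wh\p$.
\end{proof}

\begin{Proposition}\label{decomp}
Fix finitely many admissible varieties, and let $(s_i)_{i\in I}$ be generic. For each of these varieties there is an isomorphism of graded Hodge structures
\[
H^*(Z(N))\cong\bigoplus_{A\subset I}\ \bigoplus_{O\subset\Phi_A(N)}\big(W_{A,O}(N)\otimes V_{A,O}\big)^{\Pi_O},
\]
where $V_{A,O}$ is placed in degree $\dim O-|A|$. These isomorphisms commute with pull-back under morphisms of admissible varieties.
\end{Proposition}

\begin{proof}
The case $I=\varnothing$ is trivial. Assume $I\neq\varnothing$, and write $Z=Z(N)$ and $n=|I|$.

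\emph{Step 1: the term $A=\varnothing$.} The varieties $Z$ form a smooth projective family over an open subset of $\prod_{i\in I}E_i$. The total space is open in a vector bundle over $N$. By Deligne's theorems \cite[4.1.1 and 4.2.6]{Del71}, the monodromy is semisimple, and its invariants are the image of $H^*(N)$.

Let $H^*_{\rm var}$ be the sum of the nontrivial isotypic components. It is the orthogonal complement of the invariants for the Poincar\'e pairing. So it is a Hodge substructure, isomorphic to $\coker(H^*(N)\to H^*(Z))$. Pull-backs commute with monodromy and hence respect this splitting.

The pairing is nondegenerate on the invariants. Therefore a class $\alpha\in H^*(N)$ restricts to zero if and only if $\int_N\alpha\beta\eta_I=0$ for all $\beta$, that is, if and only if $\eta_I\alpha=0$. So the invariants are $H^*(N)/\ker\eta_I$, which is the term $A=\varnothing$.

\emph{Step 2: the Cayley trick.} Let $\wh N$ be the bundle of lines in $\bigoplus_{i\in I}L_i^{-1}$. The inclusions $L_i^{-1}\subset E_i^*\otimes\cO_N$ define a morphism $f\colon\wh N\to\wh\p$. The hypersurface $\wh Z=f^{-1}(\cH)$ is smooth, and $\wh N\setminus\wh Z\to N\setminus Z$ is a bundle of affine spaces of dimension $n-1$. Hence
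\[
H_c^{j+2n-1}(\wh N\setminus\wh Z)\cong H_c^{j+1}(N\setminus Z)(1-n).
\]
The exact sequence of the pair $(N,Z)$ identifies $H^j_{\rm var}$ with the weight $j$ part of $H_c^{j+1}(N\setminus Z)$, and the same applies to $(\wh N,\wh Z)$. We obtain, naturally in $N$,
\begin{equation}\label{cayley}
H^j_{\rm var}\cong\Var^{j+2n-2}(f_*\Q)(n-1).
\end{equation}

\emph{Step 3: the summands of $f_*\Q$.} The map $f$ is equivariant for $\Gamma\times(\C^*)^I$. The orbits in its image are the finitely many $\wh O$ with $A\ne\varnothing$ and $O\subset\Phi_A(N)$. By the decomposition theorem, $f_*\Q$ is a sum of shifted intersection complexes of local systems on these orbits.

Let $i$ be the inclusion of $\wh O$. The map $i^!\to i^*$ is the identity on the summands belonging to $\wh O$. On every other summand it induces zero on cohomology sheaves, by the support and cosupport conditions. So the graded local system belonging to $\wh O$ is the image of $i^!f_*\Q\to i^*f_*\Q$ on cohomology sheaves.

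To find this image, let $\Omega\subset\wh\p$ be the open set where $v_i\neq0$ for all $i\in A$. Let $\Omega_0\subset\Omega$ be the locus where the other $v_i$ vanish. Then $\Omega_0\to\p_A$ is smooth, and $f^{-1}(\Omega_0)=N\times_{\p_A}\Omega_0$. Furthermore $f^{-1}(\Omega)$ is the total space of the vector bundle $\bigoplus_{i\in I\setminus A}L_i^{-1}\otimes f^*\cO(1)$ over $f^{-1}(\Omega_0)$, and $f^{-1}(\wh O)$ lies in the zero section.

By the Thom isomorphism, the map in question at a point over $y$ is \eqref{costalk} followed by multiplication by the Euler class of this bundle. On $N_y$ that class is $\pm\eta_{I\setminus A}$. The cohomology sheaves of $\Phi_{A*}\Q$ on $O$ are the local systems associated with the $\Pi_O$-module $H^*(N_y)$. So, with $c=n-|A|$, the summands belonging to $\wh O$ are
\[
\big(W^a_{A,O}(N)\otimes\cM_{A,O}\big)^{\Pi_O}(-c)\,[-\dim\wh O-2a-2c],\qquad a\ge0 .
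\]
By Lemma~\ref{var}, such a summand contributes to \eqref{cayley} only for $j=2a+\dim O-|A|$. Its contribution is $(W^a_{A,O}(N)\otimes V_{A,O})^{\Pi_O}$. This proves the decomposition.

\emph{Step 4: naturality.} A morphism $g\colon N'\to N$ induces $\varphi\colon f_*\Q\to f'_*\Q$. Write both complexes as sums of their shifted perverse cohomology sheaves. By Lemma~\ref{var}, the additive functor $\Var^j$ kills all of these except the one of degree $j+1$. So $\Var^j(\varphi)$ depends only on ${}^pH^{j+1}(\varphi)$.

The latter is a map of semisimple perverse sheaves. It respects the decomposition by supports and is determined by the induced maps of local systems. By Step 3, these are the maps $g^*\colon W_{A,O}(N)\to W_{A,O}(N')$.
\end{proof}

\subsection{Computation of the spaces $W$}

For $\sigma\subset\{1,\ldots,r\}$ put $C_\sigma=\ov C\cap\bigcap_{b\in\sigma}D_b$. The preimage of $Gy_0$ in $\ov X$ is $G\times^{\Gamma_J}\ov F$, so (S4) implies that the $D_b$ cut out a simple normal crossing divisor on $\ov C$ with complement $C$. It also implies that the $\Gamma$-orbit closures in $\ov C$ are the connected components of the $C_\sigma$. By Theorem~\ref{structure} and (S2), all $C_\sigma$ are admissible.

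Fix $(A,O)$. Below, $S$ and $S'$ run over the $\Gamma$-orbit closures in $C_\sigma$ whose image under $\Phi_A$ is $\ov O$. Their fibers $S_y$ over $y$ are smooth and projective. Define
\[
\kappa^\sigma_{S,S'}\colon H^*(S_y)\to H^*(S'_y)
\]
as follows: restrict to $S_y\cap S'_y$, multiply by the classes of all $D_b$ with $b\notin\sigma$ and $D_b\supset S\cup S'$, and apply the Gysin map to $S'_y$.

\begin{Lemma}\label{matrix}
The space $W_{A,O}(C_\sigma)$, shifted up in degree by $2|I\setminus A|$, is the image of the matrix
\[
\big(\eta_{I\setminus A}\,\kappa^\sigma_{S,S'}\big)\colon\ \bigoplus_SH^*(S_y)\to\bigoplus_{S'}H^*(S'_y).
\]
Restriction to $C_{\sigma\cup\{b\}}$ omits the summands with $S'\not\subset D_b$.
\end{Lemma}

\begin{proof}
Let $N=C_\sigma$. Each point of $N_y$ lies in an orbit which maps onto $O$, so the $S_y$ cover $N_y$. By \cite[8.2.5]{Del74}, the kernel of $H^j(N_y)\to\bigoplus H^j(S'_y)$ is the part of weight $<j$. Hence the pure subspaces $W_O(N)$ and $\eta_{I\setminus A}W_O(N)$ inject into this sum.

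Dually, the weight $j$ part of the source of \eqref{costalk} in degree $j$ is spanned by the Gysin images from the $S_y$. By strictness it maps onto $W_O(N)$.

In the manifold $N_\Sigma$, each $S_y$ is a union of components of the transverse intersection of the divisors $D_b\supset S$ with $b\notin\sigma$. By the excess intersection formula, the Gysin map from $S_y$ followed by restriction to $S'_y$ is $\kappa^\sigma_{S,S'}$. Both assertions follow.
\end{proof}

The components of $S_y$ are spherical. Indeed, take $x\in S_y$ in the open orbit of $S$, and apply Proposition~\ref{fiber} to the map from $Gx$ onto the $G$-orbit of $(y_0,y)\in\p_J\times\p_A$. The cohomology rings of smooth projective spherical varieties are described in terms of torus fixed points in \cite[Section 7]{Bri97}.

\subsection{Computation of the spaces $V$}

Let $A\ne\varnothing$ and $O\subset\Phi_A(\ov C)$. Let $K\subset G$ be the stabilizer of $(y_0,y)$. It is spherical, and $K^0=\Gamma_y^0$. Choose a completion of $G/K^0$ as in (S4) on which the map to $\p_J\times\p_A$ is regular. Let $N_O$ be the closure of $\widetilde O=\Gamma/K^0$ in it.

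Then $N_O$ is a component of the fiber over $y_0$, just as $\ov C$ is, so Lemma~\ref{matrix} applies to it for the collection indexed by $A$. Since $O$ is a finite union of $B_M$-orbits, $N_O$ is a spherical $M$-variety. In particular it is admissible, and $T_M$ has finitely many fixed points on it. By (S4), the group $\Pi_O$ acts on $N_O$ by automorphisms of admissible varieties.

For a sum $V$ of pure Hodge structures with an automorphism $\gamma$, put
\[
\chi_t(V,\gamma)=\sum_{p,q}(-1)^{p+q}\tr(\gamma\,|\,V^{p,q})\,t^p .
\]
For pure $V$ of known weight, this polynomial determines the trace of $\gamma$ on each $V^{p,q}$.

For $\gamma\in\Pi_O$ and $z\in T_M$, consider the power series in $t$
\[
\Theta_{A,O}(\gamma,z)=\sum_x\frac{\det(1-tz\gamma\,|\,T_x^*N_O)}{\det(1-z\gamma\,|\,T_x^*N_O)}\ \prod_{i\in A}\frac{1-\xi_{i,x}(z)}{1-t\,\xi_{i,x}(z)} .
\]
Here $x$ runs over the points of $N_O$ fixed by $T_M$ and by $\gamma$, and $\xi_{i,x}$ is the character of $T_M$ on the line $\Phi_i(x)\subset E_i^*$.

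\begin{Lemma}\label{recursion}
The coefficients of $\Theta_{A,O}(\gamma,z)$ are regular functions of $z$, and
\[
\chi_t(V_{A,O},\gamma)=\Theta_{A,O}(\gamma,1)-\sum_{(A',O')\ne(A,O)}\frac1{|\Pi_{O'}|}\sum_{\gamma'\in\Pi_{O'}}\chi_t\big(W_{A',O'}(N_O),\gamma\gamma'\big)\,\chi_t(V_{A',O'},\gamma').
\]
The sum is over $A'\subset A$ and $O'\subset\Phi_{A'}(N_O)$, and the spaces $W$ are formed with $A$ in place of $I$.
\end{Lemma}

\begin{proof}
Let $Z\subset N_O$ be the zero set of $(s_i)_{i\in A}$. These sections are $\Pi_O$-invariant. The Koszul complex and the conormal sequence give
\[
\chi_t(H^*(Z),\gamma)=\tr\Big(\gamma\ \Big|\ \chi\Big(N_O,\ \sum_p(-t)^p\,\Omega^p\cdot\prod_{i\in A}\frac{1-L_i^{-1}}{1-tL_i^{-1}}\Big)\Big).
\]
The virtual bundles on the right are equivariant for $T_M\times\Pi_O$. For generic $z$, the fixed points of $z\gamma$ are those fixed by both $T_M$ and $\gamma$. The Atiyah--Bott formula \cite{AB68} shows that the trace of $z\gamma$ is $\Theta_{A,O}(\gamma,z)$. This proves regularity, and gives $\chi_t(H^*(Z),\gamma)=\Theta_{A,O}(\gamma,1)$.

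Now apply Proposition~\ref{decomp} to $N_O$ and the collection indexed by $A$. By naturality, the decomposition is $\Pi_O$-equivariant. Since $\nu$ is finite, the preimage of $O$ in $N_O$ is $\widetilde O$. So $W_{A,O}(N_O)=H^0(\nu^{-1}(y))$ is the regular representation, and the term $(A,O)$ is $V_{A,O}$ with its $\Pi_O$-action. Taking traces gives the formula.
\end{proof}

In each term of the sum, either $A'\subsetneq A$, or $A'=A$ and $\dim O'<\dim O$. Hence Lemmas~\ref{matrix} and \ref{recursion} determine all the $\Pi_O$-modules $V_{A,O}^{p,q}$, starting from $V_{\varnothing,{\rm pt}}=\Q$.

\subsection{The generic non-empty zero set}

Let ${\bf W}^a_{A,O}$ be the complex of $\Pi_O$-modules
\[
W^a_{A,O}(\ov C)\to\bigoplus_{|\sigma|=1}W^a_{A,O}(C_\sigma)\to\bigoplus_{|\sigma|=2}W^a_{A,O}(C_\sigma)\to\ldots,
\]
which starts in degree $0$ and whose differential is the alternating sum of restrictions. It does not depend on $\s$.

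\begin{Theorem}\label{main}
Let $\cE$ be any collection of nonzero invariant linear series on a spherical homogeneous space. For generic $\s\in R_\cE$ and all $j,p,q$,
\begin{equation}\label{mainformula}
h^{p,q}\big(H^j_c(Z_\s)\big)=\ind(J)\sum_{A\subset I}\ \sum_{O\subset\Phi_A(\ov C)}\ \sum_{a\ge0}\dim\Big(H^{j-p-q}({\bf W}^a_{A,O})\otimes V_{A,O}^{\,p-a,\,q-a}\Big)^{\Pi_O}.
\end{equation}
The complexes ${\bf W}^a_{A,O}$ are given by Lemma~\ref{matrix}, and the modules $V^{p,q}_{A,O}$ by Lemma~\ref{recursion}. The Hodge number $h^{p,q}$ of the closure of $Z_\s$ in $\ov X$ is the same sum with $W^a_{A,O}(\ov C)$ in place of $H^{j-p-q}({\bf W}^a_{A,O})$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{structure} it suffices to treat $U=Z(\ov C)\cap C$ and its closure $Z(\ov C)$, and to multiply by $\ind(J)$. The statement about the closure is Proposition~\ref{decomp}.

The varieties $Z(C_\sigma)$ are smooth and projective. So the spectral sequence
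\[
E_1^{l,w}=\bigoplus_{|\sigma|=l}H^w(Z(C_\sigma))\ \Longrightarrow\ H_c^{l+w}(U)
\]
degenerates at $E_2$, and $E_2^{l,w}$ is the graded piece of weight $w$ of $H_c^{l+w}(U)$. Apply Proposition~\ref{decomp} to all the $C_\sigma$ and the inclusions between them. It identifies the $E_1$-page, together with its differential, with
\[
\bigoplus_{A,O,a}\big({\bf W}^a_{A,O}\otimes V_{A,O}\big)^{\Pi_O}.
\]
Invariants of a finite group commute with cohomology, and $W^a_{A,O}$ has type $(a,a)$. Taking the part of type $(p,q)$, with $l=j-p-q$, gives \eqref{mainformula}.
\end{proof}

Since $Z_\s$ is smooth, Poincar\'e duality gives the mixed Hodge numbers and Betti numbers of ordinary cohomology as well.

\begin{Corollary}
Replace each $E_i$ with $i\in I$ by its power $E_i^{m_i}$. Then every mixed Hodge number of every cohomology group of the generic non-empty zero set is a polynomial function of the integers $m_i\ge1$.
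\end{Corollary}

\begin{proof}
The Kodaira maps change by Veronese embeddings, and the classes $\eta_A$ by nonzero factors. So $J$, the orbits $O$, the groups $\Pi_O$ and all the spaces $W$ stay the same.

By the proof of Lemma~\ref{recursion}, each coefficient of $\Theta_{A,O}(\gamma,1)$ is a fixed linear combination of traces of $\gamma$ on Euler characteristics $\chi(N_O,\Omega^p\otimes\bigotimes L_i^{-c_im_i})$. Over its fixed locus, $\gamma$ acts trivially on the fibers of $L_i$. By the holomorphic Lefschetz formula these traces are polynomials in the $m_i$. Lemma~\ref{recursion} and \eqref{mainformula} finish the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{A non-reductive stabilizer}

Let $n\ge2$ and $G={\rm SL}_{n+1}$. Let $X\subset\p^n\times(\p^n)^*$ be the set of non-incident pairs of a point and a hyperplane. Take the complete series $E_1=\ldots=E_{n+1}$ of $\cO(0,1)$ and $E_{n+2}$ of $\cO(d,0)$, with $d\geq1$.

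Here $J=\{1,\ldots,n+1\}$, the group $\Gamma_J$ is parabolic, $M\cong{\rm GL}_n$, and $C=\C^n$. An affine homogeneous space of a reductive group is homotopy equivalent to a compact manifold whose real dimension is the complex dimension of the space. So $C$ is not homogeneous under any reductive group, and in Theorem~\ref{structure} one has to allow spherical varieties which are not homogeneous.

For $A=\{n+2\}$ we have $\delta(A)=n-1$. The polytope $\Delta(E_A)$ is a point, but $\Delta_A$ is a segment, so the factor $E_J^m$ is needed. The lattice points of $\Delta_A$ are indexed by $u=0,\ldots,d$, with $w_M=\binom{u+n-1}{n-1}$. Theorem~\ref{lattice} gives
\[
h^{n-1,0}(Z_\s)=\sum_{u=1}^{d-1}\binom{u-1}{n-1}=\binom{d-1}{n},
\]
the geometric genus of a generic hypersurface of degree $d$ in $\C^n$.

\subsection{Moment polytopes do not determine the topology}\label{ex2}

Let $G={\rm SL}_2\times{\rm SL}_2$ and $X=Q\times\p^1$, where $Q\subset\mathfrak{sl}_2$ is a nonzero adjoint orbit, either semisimple or nilpotent. Let $E$ be the tensor product of the space of affine functions on $\mathfrak{sl}_2$ with $H^0(\p^1,\cO(1))$.

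In both cases $\C[Q]$ contains each odd-dimensional irreducible module once, with the same filtration by degree. So the weight lattices agree, and so do the moment polytopes of $E$. The generic zero set of $E$ is the blow-up of $Q$ at two points. Its Euler characteristic is $4$ in the semisimple case and $2$ in the nilpotent case. Hence Theorem~\ref{main} cannot be replaced by a formula which uses only the data of Theorem~\ref{lattice}.

\begin{thebibliography}{dCM05}

\bibitem[AB68]{AB68} M. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes II, \emph{Ann. of Math.} 88 (1968).

\bibitem[BB96]{BB96} V. Batyrev and L. Borisov, Mirror duality and string-theoretic Hodge numbers, \emph{Invent. Math.} 126 (1996).

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[BLV86]{BLV86} M. Brion, D. Luna and Th. Vust, Espaces homog\`enes sph\'eriques, \emph{Invent. Math.} 84 (1986).

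\bibitem[Bri89]{Bri89} M. Brion, Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques, \emph{Duke Math. J.} 58 (1989).

\bibitem[Bri90]{Bri90} M. Brion, Une extension du th\'eor\`eme de Borel--Weil, \emph{Math. Ann.} 286 (1990).

\bibitem[Bri97]{Bri97} M. Brion, Equivariant Chow groups for torus actions, \emph{Transform. Groups} 2 (1997).

\bibitem[Bri07]{Bri07} M. Brion, Log homogeneous varieties, arXiv:math/0609669.

\bibitem[Bri09]{Bri09} M. Brion, Vanishing theorems for Dolbeault cohomology of log homogeneous varieties, \emph{Tohoku Math. J.} 61 (2009).

\bibitem[dCM05]{dCM05} M. de Cataldo and L. Migliorini, The Hodge theory of algebraic maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).

\bibitem[Del71]{Del71} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem[Del74]{Del74} P. Deligne, Th\'eorie de Hodge III, \emph{Publ. Math. IH\'ES} 44 (1974).

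\bibitem[DK86]{DK86} V. Danilov and A. Khovanskii, Newton polyhedra and an algorithm for computing Hodge--Deligne numbers, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 50 (1986).

\bibitem[Kh78]{Kh78} A. Khovanskii, Newton polyhedra and the genus of complete intersections, \emph{Funct. Anal. Appl.} 12 (1978).

\bibitem[Kh16]{Kh16} A. Khovanskii, Newton polytopes and irreducible components of complete intersections, \emph{Izv. Math.} 80 (2016).

\bibitem[Kir06]{Kir06} V. Kiritchenko, Chern classes of reductive groups and an adjunction formula, \emph{Ann. Inst. Fourier} 56 (2006).

\bibitem[KK16]{KK16} K. Kaveh and A. Khovanskii, Complete intersections in spherical varieties, \emph{Selecta Math.} 22 (2016).

\bibitem[Kol86]{Kol86} J. Koll\'ar, Higher direct images of dualizing sheaves I, \emph{Ann. of Math.} 123 (1986).

\bibitem[Mav00]{Mav00} A. Mavlyutov, Semiample hypersurfaces in toric varieties, \emph{Duke Math. J.} 101 (2000).

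\bibitem[Mon19]{Mon19} L. Monin, Overdetermined systems of equations on toric, spherical, and other algebraic varieties, arXiv:1902.05119.

\bibitem[Sai90]{Sai90} M. Saito, Modules de Hodge polarisables, \emph{Publ. RIMS} 24 (1988); Mixed Hodge modules, \emph{Publ. RIMS} 26 (1990).

\bibitem[Sta74]{Sta74} R. Stanley, Combinatorial reciprocity theorems, \emph{Adv. Math.} 14 (1974).

\bibitem[Tim11]{Tim11} D. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Springer, 2011.

\bibitem[Zhi24]{Zhi24} A. Zhizhin, Irreducibility of toric complete intersections, arXiv:2409.00188.

\end{thebibliography}

\end{document}
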